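\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The polyharmonic heat kernel]{Optimal boundary estimates for the
polyharmonic heat kernel on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davies, Barbatis and Claire obtained Gaussian bounds for the heat kernels of
elliptic operators of order $2m>n$ with Dirichlet conditions on rough domains in
$\R^n$. These bounds give decay at the boundary of every order less than $m-n/2$.
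We determine the optimal order for $(-\Delta)^m$ on an arbitrary open set when
$2\le n\le 2m+1$. It is $\lambda=\lfloor m-n/2+1/2\rfloor$, the exponent found
by Mayboroda and Maz'ya for the elliptic problem. The derivatives of the kernel
up to order $\lambda$ satisfy Gaussian bounds with the sharp constant in the
exponential. As an application we find the critical exponents $p>2$ for the
Riesz transforms of order less than $m$.
\end{abstract}

\maketitle

\section{Introduction}

In 1995, Davies \cite{Davies} showed that the heat kernel $K(t,x,y)$ of a
self-adjoint elliptic operator of order $2m$ with bounded measurable
coefficients has a Gaussian upper bound in dimensions $n<2m$.
With Dirichlet conditions his method requires nothing of the boundary.
Barbatis and Davies \cite{BD} then identified the best constant $\sigma_m$ in the
exponential for $(-\Delta)^m$, and proved the bound with any smaller constant.
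Claire \cite{Claire} showed that on a bounded domain the Gaussian bound may be
multiplied by $t^{-\gamma/m}d(x)^\gamma d(y)^\gamma$ for every
$0\le\gamma<m-n/2$, where $d$ is the distance to the boundary.
The threshold $m-n/2$ is that of the Sobolev embedding of the energy space.
For the clamped plate operator $\Delta^2$ in $\R^3$ it gives $\gamma<1/2$, and
it does not give a bounded gradient.

More is known about the elliptic equation $(-\Delta)^mu=f$.
Mayboroda and Maz'ya \cite{MM09,MM14} proved that, on any bounded domain in
dimensions $2\le n\le 2m+1$, solutions of the Dirichlet problem have bounded
derivatives of order $\lambda=\lfloor m-n/2+1/2\rfloor$. In odd dimensions this
is half a derivative beyond the Sobolev embedding. They later gave capacitary
conditions for these derivatives to vanish at a boundary point \cite{MM18}.
It is natural to ask whether the heat kernel has the same regularity. Since $K$
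changes sign, this cannot be read off from bounds for the Green function, and to
our knowledge the question has remained open.

The main purpose of this article is to answer it.
We prove that on every open set $K$ vanishes to order $\lambda$ at the boundary,
and that its derivatives up to order $\lambda$ in each variable have Gaussian
bounds. The constant in the exponential is exactly $\sigma_m$, no constant
depends on the set, and $\lambda$ cannot be increased.
We deduce a weak maximum principle for derivatives of order $\lambda$ and the
equivalence of elliptic and parabolic regularity of a boundary point. We also
find the critical exponents for the Riesz transforms.
For example, let $H$ be the clamped plate operator on any open subset of $\R^3$.
Then $\nabla e^{-tH}$ has a Gaussian kernel, and $\nabla H^{-1/4}$ is bounded on
$L^p$ for all $1<p<\infty$. The corresponding statement about the Riesz
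transform of the Dirichlet Laplacian is false even on Lipschitz domains
\cite{JK}.

Passing from elliptic regularity to heat kernel bounds is an idea of Auscher
\cite{Auscher}. It was extended to higher order operators on $\R^n$ by Auscher
and Qafsaoui \cite{AQ} (see also \cite{Zhang}), and to second order operators on
open sets in \cite{BCE}. We use the technique of Kim \cite{Kim}, in which the
time derivatives of a solution are estimated first and are then treated as data
for the elliptic equation on each time slice. In its usual form this procedure
loses an arbitrarily small amount in the H\"older exponent. Here $\lambda$ is an
integer, so such a loss would cost a whole bounded derivative.
We avoid it by summing successive polyharmonic replacements, a device familiar
from Schauder theory (see e.g.\ \cite{Wang}).
The elliptic estimate of \cite{MM14} is an essential input, and we quote it
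without proof.

Section~\ref{sec:N} contains the notation and the known results that we need.
The theorems are stated in Section~\ref{sec:M} and proved in Section~\ref{sec:P}.

\section{Notation and definitions}\label{sec:N}

\subsection{Exponents and geometric notation}
\begin{enumerate}
\item Throughout, $m\ge2$ and $2\le n\le 2m+1$. We let $\ell$ be the largest
even integer not exceeding $n$, and put
\[
\lambda=m-\ell/2=\lfloor m-n/2+1/2\rfloor .
\]
Thus $0\le\lambda\le m-1$.
\item $\Omega$ is a nonempty open subset of $\R^n$, possibly unbounded or
disconnected. We write $d(x)=\dist(x,\R^n\setminus\Omega)$ and
$\delta_r(x)=\min(1,d(x)/r)$.
\item $B_r(x)$ is an open ball and $Q_r(x,t)=B_r(x)\times(t-r^{2m},t)$.
The center is omitted when it is clear.
\end{enumerate}

\subsection{Function spaces and the operator}
\begin{enumerate}
\item Functions are complex valued, and functions on $\Omega$ are extended by
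zero. $D^ju$ is the tensor of spatial derivatives of order $j$, and
$\norm{\cdot}_p$ is the $L^p$ norm.
\item $V=V(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^m(\R^n)$.
If $u\in V$ and $j\le m$, then $D^ju=0$ a.e.\ outside $\Omega$.
\item $L=(-\Delta)^m$ and $\fa(u,v)=\int D^mu\cdot D^m\bar v$.
The self-adjoint operator on $L^2(\Omega)$ given by the form $\fa$ on $V$ is
denoted by $H$. It is nonnegative and injective.
\item For $\re z>0$, $K(z,x,y)$ is the integral kernel of $e^{-zH}$.
\end{enumerate}

\subsection{Weak solutions}
The Dirichlet condition on $\partial\Omega$ is included in the following
definitions. Let $B$ be a ball. A \emph{test function} is an element of $V$ with
compact support in $B$.
\begin{enumerate}
\item Let $f\in L^2(B)$. We call $u\in L^2(B)$ a weak solution of $Lu=f$ in $B$
if $\zeta u\in V$ for all $\zeta\in C_c^\infty(B)$ and $\fa(u,v)=\int f\bar v$
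for all test functions $v$.
\item Let $\abs{\tau}=1$ and $\re\tau>0$. We call $u\in L^2(B\times I)$ a weak
solution of
\begin{equation}\label{eq:par}
u_t+\tau Lu=0
\end{equation}
in $B\times I$ if $\zeta u\in L^2(I;V)$ for all $\zeta\in C_c^\infty(B)$ and
$\frac{d}{dt}\int u\bar v+\tau\fa(u,v)=0$ in $\mathcal D'(I)$ for all test
functions $v$.
\end{enumerate}
The parameter $\tau$ serves to treat complex times. If $f\in L^2(\Omega)$, then
$e^{-\tau tH}f$ is a weak solution in every bounded cylinder in $\{t>0\}$.

The letters $C,c$ denote positive constants that may depend on $m,n,\tau$, on
orders of differentiation and on Lebesgue exponents. They do not depend on
$\Omega$.

\subsection{Some known facts}

\begin{theorem}[Mayboroda and Maz'ya {\cite[Section 7]{MM14}}]\label{thm:MM}
Let $\omega\subset\R^n$ be a bounded domain, $q\notin\omega$ and $R>0$.
Suppose that $u\in V(\omega)$ and that $Lu=f$ in $\omega$, where
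$f\in C_c^\infty(\omega)$ vanishes near $\overline{B_{4R}(q)}$. Then for
$0<\rho<R$,
\[
\frac1{\rho^{2\lambda+n-1}}\int_{\partial B_\rho(q)}\abs{u}^2
\le\frac{C(m,n)}{R^{2\lambda+n}}\int_{B_{4R}(q)\setminus B_R(q)}\abs{u}^2 .
\]
\end{theorem}

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $u$ be a weak solution of \eqref{eq:par} in $Q_R(x,t)$. Let $0<r<R$ and
$h=R-r$. Then
\[
h^m\sup_{t-r^{2m}<s<t}\norm{u(\cdot,s)}_{L^2(B_r)}
+\sum_{j=0}^mh^j\norm{D^ju}_{L^2(Q_r)}\le C\norm{u}_{L^2(Q_R)} .
\]
\end{lemma}

\begin{proof}
We recall the argument to show that $\Omega$ plays no role.
Choose $0\le\zeta\le1$ equal to $1$ on $Q_r$ and vanishing near the side and
bottom of $Q_R$, with $\abs{D^j\zeta}\le Ch^{-j}$ and
$\abs{\zeta_t}\le Ch^{-2m}$. Put $N_j=h^j\norm{\zeta^jD^ju}_{L^2(Q_R)}$.
Testing with $\zeta^{2m}u$ and taking real parts gives
\[
h^{2m}\sup_s\norm{\zeta^mu(\cdot,s)}_2^2+N_m^2\le CN_0^2+CN_m\sum_{j<m}N_j .
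\]
Integration by parts in $\R^n$ gives $N_j^2\le CN_{j-1}(N_j+N_{j+1})$ for
$0<j<m$. Hence $N_j\le\varepsilon N_m+C_\varepsilon N_0$ for $j<m$ and every
$\varepsilon>0$, and the estimate follows.
\end{proof}

Inside $\Omega$ the lemma applies to all derivatives of $u$. With the Sobolev
inequality it gives the classical interior estimate
\begin{equation}\label{eq:interior}
\abs{D^ju(x,t)}\le C\rho^{-j-m-n/2}\norm{u}_{L^2(Q_\rho(x,t))}
\qquad(\rho\le d(x),\ j\ge0).
\end{equation}
Values on the top of a cylinder are understood as limits from below.

The next result is a special case of the functional calculus theorem of Duong
and McIntosh for irregular domains.

\begin{theorem}[\cite{DM}]\label{thm:DM}
Let $A$ be a nonnegative injective self-adjoint operator on $L^2(\Omega)$.
Suppose that in each sector $\abs{\arg z}\le\theta<\pi/2$ the kernel of
$e^{-zA}$ is bounded in modulus by
\[
C_\theta\abs{z}^{-n/2m}
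\exp\bigl(-c_\theta(\abs{x-y}^{2m}/\abs{z})^{1/(2m-1)}\bigr).
\]
Let $1<p<\infty$, and let $\varphi$ be bounded and holomorphic in
$\abs{\arg s}<\pi/4$. Then
$\norm{\varphi(A)f}_p\le C\sup\abs{\varphi}\,\norm{f}_p$, where $C$ depends only
on $m,n,p$ and the constants in the kernel bound.
\end{theorem}

\section{Main results}\label{sec:M}

Our first result is a local estimate up to the boundary.

\begin{theorem}\label{thm:local}
Let $x\in\Omega$ and $r>0$, and let $u$ be a weak solution of \eqref{eq:par} in
$Q_r(x,t)$. Then for every $j\ge0$,
\[
\abs{D^ju(x,t)}\le C\,\delta_r(x)^{\lambda-j}\,r^{-j-m-n/2}
\norm{u}_{L^2(Q_r(x,t))} .
\]
In particular, the derivatives of order at most $\lambda$ are locally bounded
up to $\partial\Omega$.
\end{theorem}

To state the bound for the kernel, we put
\[
\Theta=\left(\frac{\abs{x-y}^{2m}}{t}\right)^{\frac1{2m-1}},\qquad
\sigma_m=(2m-1)(2m)^{-\frac{2m}{2m-1}}\sin\frac{\pi}{4m-2}.
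\]

\begin{theorem}\label{thm:kernel}
The kernel $K(t,\cdot,\cdot)$ is smooth on $\Omega\times\Omega$. Let
$x,y\in\Omega$, $t>0$ and $r=(t/(1+\Theta))^{1/2m}$. Then for all $j,k\ge0$,
\begin{equation}\label{eq:kernel}
\abs{D_x^jD_y^kK(t,x,y)}\le
C\,\delta_r(x)^{\lambda-j}\,\delta_r(y)^{\lambda-k}\,r^{-n-j-k}\,
e^{-\sigma_m\Theta}.
\end{equation}
The same bound holds for $K(\tau t,x,y)$ with a positive constant in place of
$\sigma_m$, uniformly for $\abs{\arg\tau}\le\theta<\pi/2$.
\end{theorem}

\begin{remark}
The constant $\sigma_m$ cannot be increased, even for $\Omega=\R^n$; see
\cite{BD}. If we absorb the powers of $1+\Theta$ in the exponential, we obtain
for $0\le j\le\lambda$
\begin{equation}\label{eq:simple}
\abs{D_x^jK(t,x,y)}\le
C\min\left(1,\frac{d(x)}{t^{1/2m}}\right)^{\lambda-j}t^{-(n+j)/2m}e^{-c\Theta}.
\end{equation}
By Young's inequality it follows that, for these $j$,
\begin{equation}\label{eq:pq}
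\norm{D^je^{-tH}f}_q\le Ct^{-(j+n/p-n/q)/2m}\norm{f}_p
\qquad(1\le p\le q\le\infty).
\end{equation}
We use the kernel to define $e^{-tH}f$ for $f\in L^p$ and for $f$ of polynomial
growth.
\end{remark}

For an integer $1\le k\le m-1$ let
\[
p_k=\infty\quad\text{if }k\le\lambda,\qquad
p_k=\frac{\ell}{k-\lambda}\quad\text{if }k>\lambda .
\]
Then $p_k>2$. We write $p_k'$ for the conjugate exponent.

\begin{theorem}\label{thm:riesz}
If $1\le k\le m-1$ and $p_k'<p<p_k$, then
\begin{equation}\label{eq:riesz}
\norm{D^ku}_p\le C\norm{H^{k/2m}u}_p\qquad(u\in V).
\end{equation}
In particular, the Riesz transforms of order at most $\lambda$ are bounded on
$L^p$ for all $1<p<\infty$.
\end{theorem}

The exponents $\lambda$ and $p_k$ are optimal. Write
$x=(x',x'')\in\R^\ell\times\R^{n-\ell}$, and let
$\Omega_\varepsilon=\{\abs{x'}>\varepsilon\}$ for $\varepsilon\ge0$.

\begin{theorem}\label{thm:sharp}
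None of the following estimates holds with a constant independent of $t>0$,
$f$ and $u$.
\begin{enumerate}
\item[(a)] $\norm{d^{-\gamma}e^{-tH}f}_\infty\le Ct^{-\gamma/2m}\norm{f}_\infty$
on $\Omega_0$, where $\lambda<\gamma<2m$.
\item[(b)] $\norm{D^{\lambda+1}e^{-tH}f}_\infty\le
Ct^{-(\lambda+1)/2m}\norm{f}_\infty$ on $\Omega_1$.
\item[(c)] The estimate \eqref{eq:riesz} on $\Omega_1$, where $p_k<p<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For even $n$, $p_k$ is the exponent in the Sobolev embedding of $H^m$ into
$W^{k,p}$. For odd $n$ it is the Sobolev exponent of dimension $n-1$.
When $k>\lambda$ we do not decide the endpoint $p=p_k$, and we do not claim that
the lower limit $p_k'$ is optimal.
\end{remark}

The first corollary is a weak maximum principle for the derivatives of order
$\lambda$. For $\Delta^2$ in $\R^3$ it says that the flow increases the
Lipschitz constant of a function vanishing outside $\Omega$ by at most a
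universal factor.

\begin{corollary}
Let $\lambda\ge1$ and $\Omega\ne\R^n$. Suppose that $f\in C^{\lambda-1}(\R^n)$,
that $D^{\lambda-1}f$ is Lipschitz with constant $M$, and that $D^jf=0$ outside
$\Omega$ for all $j<\lambda$. Then
$\norm{D^\lambda e^{-tH}f}_{L^\infty(\Omega)}\le CM$ for all $t>0$.
\end{corollary}

\begin{proof}
By Taylor's formula, $\abs{D^jf(y)}\le CMd(y)^{\lambda-j}$ for $j<\lambda$.
Fix $x\in\Omega$ and put $d=d(x)$. If $d\le t^{1/2m}$, then
$\abs{f(y)}\le CM(t^{1/2m}+\abs{x-y})^\lambda$, and \eqref{eq:simple} gives the
bound at $x$.

Now let $d>t^{1/2m}$. Let $P$ be the Taylor polynomial of $f$ at $x$ of degree
$\lambda-1$. Put $g=\chi P$, where $\chi\in C_c^\infty(B_d(x))$ equals $1$ on
$B_{d/2}(x)$ and $\abs{D^j\chi}\le Cd^{-j}$. Then
\[
\abs{f(y)-g(y)}\le CM\abs{x-y}^\lambda,\qquad
\abs{Lg}\le CMd^{\lambda-2m},\qquad D^\lambda g(x)=0 .
\]
By \eqref{eq:simple}, $\abs{D^\lambda e^{-tH}(f-g)(x)}\le CM$.
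Since $g\in C_c^\infty(\Omega)$, we have
$e^{-tH}g=g-\int_0^te^{-sH}Lg\,ds$. Hence \eqref{eq:pq} gives
\[
\abs{D^\lambda e^{-tH}g(x)}\le CMd^{\lambda-2m}t^{1-\lambda/2m}\le CM .\qedhere
\]
\end{proof}

Following \cite{MM18}, a boundary point $q$ of a bounded domain is called
$\lambda$-regular if $D^\lambda H^{-1}f(x)\to0$ as $\Omega\ni x\to q$ for every
$f\in C_c^\infty(\Omega)$. The next corollary shows that the capacitary
conditions of that paper apply without change to the parabolic problem.

\begin{corollary}
A boundary point $q$ of a bounded domain $\Omega$ is $\lambda$-regular if and
only if $D^\lambda e^{-tH}f(x)\to0$ as $\Omega\ni x\to q$ for all $t>0$ and
$f\in L^2(\Omega)$.
\end{corollary}

\begin{proof}
Let $N(t)$ be the norm of $D^\lambda e^{-tH}$ from $L^n(\Omega)$ to $L^\infty$.
By \eqref{eq:pq}, $N(t)\le Ct^{-(\lambda+1)/2m}$. Since $H$ has a spectral gap
and $L^n(\Omega)\subset L^2(\Omega)$, $N(t)$ also decays exponentially. Thus $N$
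is integrable on $(0,\infty)$. The formula $H^{-1}=\int_0^\infty e^{-tH}dt$ and
dominated convergence show that the parabolic condition implies
$\lambda$-regularity.

The same formula shows that $D^\lambda H^{-1}$ is bounded from $L^n$ to
$L^\infty$. So if $q$ is $\lambda$-regular, then $D^\lambda H^{-1}g(x)\to0$ for
every $g\in L^n(\Omega)$, by density. It remains to take $g=He^{-tH}f$, which is
bounded by \eqref{eq:pq}.
\end{proof}

\section{Proofs of the main results}\label{sec:P}

\subsection{Some technical lemmas}
In the first three lemmas all balls are centered at a fixed point
$q\notin\Omega$, and we write
\[
[u]_\rho=\rho^{-n/2}\norm{u}_{L^2(B_\rho)} .
\]
We begin by extending Theorem~\ref{thm:MM} to local solutions on open sets.

\begin{lemma}\label{lem:hom}
If $u$ is a weak solution of $Lu=0$ in $B_R$, then
$[u]_\rho\le C(\rho/R)^\lambda[u]_R$ for $0<\rho\le R$.
\end{lemma}

\begin{proof}
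We may assume that $R=1$ and $\rho<1/8$. Take $\zeta\in C_c^\infty(B_1)$ equal
to $1$ on $B_{3/4}$. Then $\zeta u\in V(\Omega\cap B_1)$. For each component
$\omega$ of $\Omega\cap B_1$, the function $w=\zeta u\mathbf 1_\omega$ belongs
to $V(\omega)$.

Let $\eta$ be a smooth function that vanishes on $B_{2/3}$, with
$1-\eta\in C_c^\infty(B_{3/4})$. The functional $F=\fa(w,\cdot)$ on $V(\omega)$
satisfies $F(v)=F(\eta v)$, because $Lu=0$. Choose
$f_i\in C_c^\infty(\omega)$ converging to $F$ in the dual of $V(\omega)$. Then
$\eta f_i\to F$ as well. Since $\omega$ is bounded, the solutions
$w_i\in V(\omega)$ of $Lw_i=\eta f_i$ converge to $w$ in $H^m$. We apply
Theorem~\ref{thm:MM} to $w_i$ with $R=1/8$, integrate over the radii, and let
$i\to\infty$. This gives
\[
\int_{\omega\cap B_\rho}\abs{u}^2\le
C\rho^{n+2\lambda}\int_{\omega\cap B_{1/2}}\abs{u}^2 .
\]
Summing over the components proves the lemma.
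\end{proof}

In the next lemma each piece of the solution is estimated by a single use of
Lemma~\ref{lem:hom}. For this reason the exponent $\lambda$ is preserved.

\begin{lemma}\label{lem:inhom}
Let $u$ be a weak solution of $Lu=f$ in $B_1$, and put $r_i=2^{-i}$. Then for
$0<\rho\le1$,
\[
[u]_\rho\le C\rho^\lambda[u]_1
+C\sum_{\rho\le r_i\le1}(\rho/r_i)^\lambda\,r_i^{2m}\,[f]_{r_i}.
\]
\end{lemma}

\begin{proof}
Let $w_i\in V(\Omega\cap B_{r_i})$ solve $Lw_i=f$ in $\Omega\cap B_{r_i}$.
By the Poincar\'e inequality in the ball,
\[
\norm{w_i}_2^2\le Cr_i^{2m}\fa(w_i,w_i)
\le Cr_i^{2m}\norm{f}_{L^2(B_{r_i})}\norm{w_i}_2 .
\]
Hence $[w_i]_{r_i}\le Cr_i^{2m}[f]_{r_i}$. Choose $J$ with
$r_{J+1}<\rho\le r_J$ and write
\[
u=(u-w_0)+\sum_{i=1}^J(w_{i-1}-w_i)+w_J .
\]
The function $u-w_0$ solves the homogeneous equation in $B_1$, and $w_{i-1}-w_i$
solves it in $B_{r_i}$. By Lemma~\ref{lem:hom},
\begin{align*}
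[u-w_0]_\rho&\le C\rho^\lambda\bigl([u]_1+[w_0]_1\bigr),\\
[w_{i-1}-w_i]_\rho&\le
C(\rho/r_i)^\lambda\bigl([w_{i-1}]_{r_{i-1}}+[w_i]_{r_i}\bigr).
\end{align*}
Finally $[w_J]_\rho\le C(\rho/r_J)^\lambda[w_J]_{r_J}$, since $\rho>r_J/2$.
The lemma follows by adding these estimates.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $N=n+\lambda$ and $u_0,\dots,u_N\in L^2(B_1)$. Suppose that $u_k$ is a weak
solution of $Lu_k=u_{k+1}$ in $B_1$ for each $k<N$. Then
\[
[u_0]_\rho\le C\rho^\lambda S\quad(0<\rho\le1),\qquad\text{where }
S=\sum_{k=0}^N\norm{u_k}_{L^2(B_1)} .
\]
\end{lemma}

\begin{proof}
We prove that $[u_k]_\rho\le C\rho^{\lambda-k}S$ by downward induction on $k$.
For $k=N$ we have $[u_N]_\rho\le\rho^{-n/2}S\le\rho^{-n}S$. Suppose that the
bound holds for $k+1$. Since $(\rho/r_i)^\lambda\le(\rho/r_i)^{\lambda-k}$ for
$\rho\le r_i$, Lemma~\ref{lem:inhom} gives
\[
[u_k]_\rho\le C\rho^{\lambda-k}S
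+CS\sum_{\rho\le r_i\le1}(\rho/r_i)^{\lambda-k}r_i^{2m+\lambda-k-1}
\le C\rho^{\lambda-k}S\Bigl(1+\sum_{i\ge0}r_i^{2m-1}\Bigr).
\]
The last series converges.
\end{proof}

The following lemma is a higher order form of Kim's estimates for the time
derivative \cite[Lemmas 4.1 and 4.2]{Kim}, and the proof uses his absorption
argument.

\begin{lemma}\label{lem:time}
Let $u$ be a weak solution of \eqref{eq:par} in $Q_2(q,t)$. For $t-1<s<t$ and
$k\ge0$, the function $u_k=(-\tau^{-1}\partial_s)^ku(\cdot,s)$ is a weak
solution of $Lu_k=u_{k+1}$ in $B_1(q)$, and
\[
\norm{u_k}_{L^2(B_1)}\le C\norm{u}_{L^2(Q_2)} .
\]
\end{lemma}

\begin{proof}
We first show that a weak solution in $Q_R$ satisfies
\begin{equation}\label{eq:ut}
\norm{u_t}_{L^2(Q_r)}\le C(R-r)^{-2m}\norm{u}_{L^2(Q_R)}\qquad(0<r<R).
\end{equation}
Mollification backward in time produces weak solutions in slightly smaller
cylinders. We may therefore assume that $u$ is smooth in time and that $u_t$ is
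a weak solution in $Q_R$.

Let $r\le\rho<\rho'\le R$ and $h=\rho'-\rho$. Take $0\le\zeta\le1$ in
$C_c^\infty(B_{\rho+h/2})$, equal to $1$ on $B_\rho$, with
$\abs{D^j\zeta}\le Ch^{-j}$. We test the equation with $\zeta u_t$ and integrate
over $(t-\rho^{2m},t)$. Applying Lemma~\ref{lem:energy} to both $u$ and $u_t$,
we get
\begin{align*}
\norm{u_t}_{L^2(Q_\rho)}^2
&\le\norm{D^mu}_{L^2(Q_{\rho+h/2})}\norm{D^m(\zeta u_t)}_{L^2(Q_{\rho+h/2})}\\
&\le Ch^{-2m}\norm{u}_{L^2(Q_R)}\norm{u_t}_{L^2(Q_{\rho'})}\\
&\le\tfrac12\norm{u_t}_{L^2(Q_{\rho'})}^2+Ch^{-4m}\norm{u}_{L^2(Q_R)}^2 .
\end{align*}
The iteration lemma \cite[Chapter V, Lemma 3.1]{Giaquinta} removes the first term
on the right and gives \eqref{eq:ut}.

By \eqref{eq:ut} and Lemma~\ref{lem:energy}, the time derivative of any weak
solution is a weak solution in every smaller cylinder. Repeating this, we see
that each $\partial_t^ku$ is a weak solution in $Q_{3/2}$, with $L^2$ norm at
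most $C\norm{u}_{L^2(Q_2)}$. In particular $\zeta u$ is a smooth function of
time with values in $V$ for every $\zeta\in C_c^\infty(B_1)$, so the equations
hold on every slice. The bound on the slices follows from
Lemma~\ref{lem:energy}.
\end{proof}

The last lemma is the exponential perturbation estimate of Davies, with the
constant computed by Barbatis and Davies \cite{BD}. Linear weights are enough
for our purpose, and for them there are no error terms.

\begin{lemma}\label{lem:weight}
There is $\kappa_\tau>0$ such that for $b\in\R^n$, $t>0$ and compactly supported
$f\in L^2(\Omega)$,
\[
\norm{e^{b\cdot x}e^{-\tau tH}f}_2\le
e^{\kappa_\tau\abs{b}^{2m}t}\norm{e^{b\cdot x}f}_2 .
\]
One may take $\kappa_1=(\sin\frac{\pi}{4m-2})^{1-2m}$, and a single constant
serves for all $\tau$ with $\abs{\arg\tau}\le\theta<\pi/2$.
\end{lemma}

\begin{proof}
Suppose first that $\Omega$ is bounded, so that multiplication by
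$e^{b\cdot x}$ preserves $V$. Put $v=e^{b\cdot x}e^{-\tau tH}f$. By Plancherel's
theorem,
\begin{align*}
\frac12\frac{d}{dt}\norm{v}_2^2
&=-\re\bigl(\tau\,\fa(e^{-b\cdot x}v,e^{b\cdot x}v)\bigr)\\
&=-\int\re\bigl(\tau(\abs{\xi}^2-\abs{b}^2+2\mathrm{i}\,b\cdot\xi)^m\bigr)
\abs{\hat v}^2\,d\xi .
\end{align*}
For $\abs{b}=1$, the number $w=\abs{\xi}^2-1+2\mathrm{i}\,b\cdot\xi$ lies on or
to the right of the parabola $\{(s+\mathrm{i})^2:s\in\R\}$. In this region
$\arg w\to0$ as $w\to\infty$. Thus $\re(\tau w^m)$ tends to $+\infty$ and is
bounded below, uniformly for $\abs{\arg\tau}\le\theta$. Homogeneity and
Gronwall's inequality give the estimate.

For $\tau=1$, the harmonic function $\re w^m$ attains its minimum on the
parabola. With $s=\cot\phi$, $0<\phi<\pi$, its value there is
$\cos(2m\phi)/\sin^{2m}\phi$. The critical points satisfy
$\cos((2m-1)\phi)=0$, and the critical values are $\pm(\sin\phi)^{1-2m}$. The
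least of these is $-\kappa_1$, attained at $\phi=\pi/(4m-2)$.

If $\Omega$ is unbounded, the semigroups of $\Omega\cap B_R(0)$ converge
strongly to that of $\Omega$ as $R\to\infty$, by monotone convergence of forms.
The estimate passes to the limit by Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
By scaling we may assume that $r=4$. Put $d=d(x)$. If $d\ge1/4$, then
$\delta_4(x)$ is comparable to $1$, and we apply \eqref{eq:interior} with
$\rho=1/4$.

Let $d<1/4$, and choose $q\notin\Omega$ with $\abs{x-q}=d$. Then
$Q_2(q,t)\subset Q_4(x,t)$. Lemmas~\ref{lem:time} and~\ref{lem:chain} show that
for $t-1<s<t$,
\[
\norm{u(\cdot,s)}_{L^2(B_{2d}(q))}\le Cd^{\lambda+n/2}\norm{u}_{L^2(Q_4(x,t))}.
\]
Since $B_d(x)\subset B_{2d}(q)$, integration in time gives
\[
\norm{u}_{L^2(Q_d(x,t))}\le Cd^{\lambda+m+n/2}\norm{u}_{L^2(Q_4(x,t))}.
\]
The theorem now follows from \eqref{eq:interior} with $\rho=d$.\qed

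\subsection{Proof of Theorem~\ref{thm:kernel}}
Fix $t$ and $\tau$, and let $T=e^{-\tau tH/2}$. By interior regularity, $Tf$ is
smooth in $\Omega$ and $Tf(x)=\int F_xf$ for some $F_x\in L^2(\Omega)$. The map
$x\mapsto F_x$ is weakly smooth, hence smooth. Since $H$ is real and
self-adjoint, $T$ equals its transpose. Therefore $e^{-\tau tH}=T^2$ has the
smooth kernel
\begin{equation}\label{eq:product}
K(\tau t,x,y)=\int_\Omega F_x(w)F_y(w)\,dw .
\end{equation}

Let $0<r\le t^{1/2m}$, $b\in\R^n$, and let $f\in L^2(\Omega)$ have compact
support. We apply Theorem~\ref{thm:local} to $u(\cdot,s)=e^{-\tau sH}f$ in
$Q_{r/2}(x,t/2)$, and then use Lemma~\ref{lem:weight}:
\begin{align*}
\abs{D^jTf(x)}
&\le C\delta_r(x)^{\lambda-j}r^{-j-n/2}
\sup_{0<s<t/2}\norm{u(\cdot,s)}_{L^2(B_r(x))}\\
&\le C\delta_r(x)^{\lambda-j}r^{-j-n/2}
e^{\abs{b}r+\kappa_\tau\abs{b}^{2m}t/2}\norm{e^{b\cdot(\cdot-x)}f}_2 .
\end{align*}
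By duality,
\[
\norm{e^{-b\cdot(\cdot-x)}D_x^jF_x}_2\le
C\delta_r(x)^{\lambda-j}r^{-j-n/2}e^{\abs{b}r+\kappa_\tau\abs{b}^{2m}t/2}.
\]
We use this estimate at $x$ with $b$, and at $y$ with $-b$. The product of the
two weights is the constant $e^{b\cdot(x-y)}$. So \eqref{eq:product} and the
Cauchy--Schwarz inequality give
\begin{multline*}
\abs{D_x^jD_y^kK(\tau t,x,y)}\le
C\delta_r(x)^{\lambda-j}\delta_r(y)^{\lambda-k}r^{-n-j-k}\\
\times\exp\bigl(2\abs{b}r+\kappa_\tau\abs{b}^{2m}t-b\cdot(x-y)\bigr).
\end{multline*}
Now take $b$ in the direction of $x-y$, with
$\abs{b}^{2m-1}=\abs{x-y}/(2m\kappa_\tau t)$. Then
\[
\kappa_\tau\abs{b}^{2m}t-b\cdot(x-y)
=-(2m-1)(2m)^{-\frac{2m}{2m-1}}\kappa_\tau^{-\frac1{2m-1}}\,\Theta ,
\]
which equals $-\sigma_m\Theta$ when $\tau=1$. Moreover $\abs{b}^{2m}t$ is a
constant multiple of $\Theta$. The choice $r=(t/(1+\Theta))^{1/2m}$ therefore
makes $\abs{b}r$ bounded, and the theorem follows.\qed

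\subsection{Proof of Theorem~\ref{thm:riesz}}
We compare a dyadic decomposition adapted to $H$ with the Euclidean one, by the
usual almost orthogonality argument. The Littlewood--Paley and Fefferman--Stein
inequalities used below can be found in \cite{Grafakos}.

Let $u\in V$ with $f=H^{k/2m}u\in L^p$. For $i\in\mathbb Z$ put
$t_i=2^{-2mi}$, $E_i=e^{-t_iH/2}$ and $g_i=\psi(t_iH)f$, where
\[
\psi(s)=s^{-k/2m}e^{s/2}\bigl(e^{-s}-e^{-4^ms}\bigr).
\]
Then $(e^{-t_iH}-e^{-t_{i-1}H})u=2^{-ik}E_ig_i$. Since $H$ is injective,
\[
u_N=\sum_{\abs{i}\le N}2^{-ik}E_ig_i\longrightarrow u\quad\text{in }V .
\]
By Fatou's lemma it suffices to bound $\norm{D^ku_N}_p$ uniformly in $N$. We fix
$N$ and set $g_i=0$ for $\abs{i}>N$.

The sums $\sum_{\abs{i}\le N}\pm\psi(t_is)$ are bounded in $\abs{\arg s}<\pi/4$,
uniformly in $N$ and in the signs. By Theorem~\ref{thm:kernel} we may apply
Theorem~\ref{thm:DM} to $H$. Khintchine's inequality then gives
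\begin{equation}\label{eq:square}
\norm{(g_i)}_{L^p(l^2)}\le C\norm{f}_p .
\end{equation}

Let $P_j$, $j\in\mathbb Z$, be smooth Littlewood--Paley projections on $\R^n$
to frequencies $\abs{\xi}\sim2^j$. For $\nu\in\mathbb Z$ define an operator on
sequences of functions by
\[
T_\nu(h_i)=\bigl(2^{-ik}P_{i+\nu}D^kE_ih_i\bigr)_{i}.
\]
The Littlewood--Paley inequality and the triangle inequality show that
\begin{equation}\label{eq:LP}
\norm{D^ku_N}_p\le C\sum_{\nu\in\mathbb Z}\norm{T_\nu(g_i)}_{L^p(l^2)} .
\end{equation}

The symbol of $P_j$ is supported in an annulus. So for $0\le a\le m$ and
$v\in H^m(\R^n)$ we can write
\[
P_jD^kv=2^{j(k-a)}\Phi_j*D^av,\qquad \Phi_j(x)=2^{jn}\Phi(2^jx),
\]
where $\Phi$ is a tensor valued Schwartz function depending on $k$ and $a$.
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. If $a\le\lambda$,
then \eqref{eq:simple} gives $\abs{D^aE_ih}\le C2^{ia}\mathcal Mh$ a.e.\ in
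$\R^n$. Hence the $i$-th component of $T_\nu(h_i)$ is at most
$C2^{\nu(k-a)}\mathcal M\mathcal Mh_i$. By the Fefferman--Stein inequality,
\begin{equation}\label{eq:Lq}
\norm{T_\nu}_{L^q(l^2)\to L^q(l^2)}\le C2^{\nu(k-a)}
\qquad(1<q<\infty,\ 0\le a\le\lambda).
\end{equation}
The spectral theorem gives $\norm{D^mE_ih}_2\le C2^{im}\norm{h}_2$. Taking
$a=m$, we also obtain
\begin{equation}\label{eq:L2}
\norm{T_\nu}_{L^2(l^2)\to L^2(l^2)}\le C2^{\nu(k-m)} .
\end{equation}

For $\nu\le0$ we use \eqref{eq:Lq} with $a=0$ and $q=p$. The bounds $2^{\nu k}$
are summable. For $\nu>0$ and $p=2$ we use \eqref{eq:L2}. For $\nu>0$ and
$p\ne2$ we interpolate between \eqref{eq:L2} and \eqref{eq:Lq} with $a=\lambda$.
If $0<\vartheta<2/\max(p,p')$, there is $q\in(1,\infty)$ with
$1/p=\vartheta/2+(1-\vartheta)/q$. Since $m-\lambda=\ell/2$, we get
\[
\norm{T_\nu}_{L^p(l^2)\to L^p(l^2)}\le C2^{\nu(k-\lambda-\vartheta\ell/2)} .
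\]
The hypothesis on $p$ gives $k-\lambda<\ell/\max(p,p')$, so we can choose
$\vartheta$ to make the exponent negative. Thus the norms of the $T_\nu$ on
$L^p(l^2)$ are summable, and \eqref{eq:riesz} follows from \eqref{eq:square} and
\eqref{eq:LP}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Punctured domains are used in \cite{MM09,MM14} to show that the elliptic
estimates are sharp, and exterior domains are a known obstruction for the Riesz
transform of the Laplacian \cite{KVZ}. Our examples are of the same kind.

Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the origin, and put
\[
u_0=x_1^\lambda\chi,\qquad f=(1+L)u_0 .
\]
We claim that $u_0\in V(\Omega_0)$. Let $\eta$ be smooth, with $\eta=0$ on
$(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For small $\varepsilon>0$ set
$\eta_\varepsilon=\eta(\log\abs{x'}/\log\varepsilon)$. Then
$(1-\eta_\varepsilon)u_0\in C_c^\infty(\Omega_0)$. For $\abs{x'}\le1$ we have
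$\abs{D^ju_0}\le C\abs{x'}^{\lambda-j}$, and for $j\ge1$ we have
$\abs{D^j\eta_\varepsilon}\le C\abs{x'}^{-j}/\abs{\log\varepsilon}$.
Since $2\lambda-2m=-\ell$, it follows that
\[
\norm{\eta_\varepsilon u_0}_{H^m}^2\le C\varepsilon^\ell+
\frac{C}{\abs{\log\varepsilon}^2}
\int_{\varepsilon^2<\abs{x'}<\varepsilon}\abs{x'}^{-\ell}\,dx'
\longrightarrow0 .
\]
This proves the claim.

Let $H_\varepsilon$ be the operator on $\Omega_\varepsilon$. By the claim,
$u_0=(1+H_0)^{-1}f$. For $\varepsilon>0$ put
$u_\varepsilon=(1+H_\varepsilon)^{-1}f$, with $f$ restricted to
$\Omega_\varepsilon$. Thus
\begin{equation}\label{eq:resolvent}
u_\varepsilon=\int_0^\infty e^{-t}e^{-tH_\varepsilon}f\,dt
\qquad(\varepsilon\ge0).
\end{equation}
The function $u_\varepsilon$ is the orthogonal projection of $u_0$ onto
$V(\Omega_\varepsilon)$ for the inner product $\fa(u,v)+\int u\bar v$. As
$\varepsilon\downarrow0$ these spaces increase, and their union is dense in
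$V(\Omega_0)$. Hence $u_\varepsilon\to u_0$ in $H^m(\R^n)$.

If (a) held, then \eqref{eq:resolvent} would give
$\abs{u_0(x)}\le C\abs{x'}^\gamma$. This is false near the origin, since
$\gamma>\lambda$.

The estimates (b) and (c) are invariant under dilation. If one of them holds on
$\Omega_1$, it holds on every $\Omega_\varepsilon$, $\varepsilon>0$, with the
same constant.

Suppose that (b) holds. By \eqref{eq:resolvent},
$\abs{D^{\lambda+1}u_\varepsilon}\le C$ on $\Omega_\varepsilon$, and hence a.e.\
on $\R^n$ because $\lambda+1\le m$. Since $u_\varepsilon$ vanishes near
$\{x'=0\}$, we get $\abs{D^\lambda u_\varepsilon}\le C\abs{x'}$. In the limit
this contradicts $\partial_1^\lambda u_0(0)=\lambda!$.

Finally, suppose that (c) holds. Theorem~\ref{thm:DM}, applied to $1/(1+s)$ and
$s^{k/2m}/(1+s)$, bounds $u_\varepsilon$ and
$H_\varepsilon^{k/2m}u_\varepsilon$ in $L^p$ uniformly in $\varepsilon$. So
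$u_\varepsilon$ is bounded in $W^{k,p}(\R^n)$, and it converges weakly to $u_0$
in that space. We have $(k-\lambda)p>\ell$. By the Sobolev embedding in the
variables $x'$, the trace $v\mapsto\partial_1^\lambda v|_{x'=0}$ is a bounded
linear map from $W^{k,p}(\R^n)$ to $L^p(\R^{n-\ell})$, or to $\mathbb C$ if
$n=\ell$. It annihilates every $u_\varepsilon$ with $\varepsilon>0$, but it does
not annihilate $u_0$. This contradiction completes the proof.\qed

\end{document}
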